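\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sB{\mathsf{B}}\def\sC{\mathsf{C}}\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}
\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}\def\cP{\mathcal{P}}\def\ep{\varepsilon}
\DeclareMathOperator\Type{Typ}
\DeclareMathOperator\proj{proj}
\DeclareMathOperator\kar{char}

\title{Rigidity of domestic automorphisms of split spherical buildings of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of a spherical building is \textit{domestic} if no chamber is opposite its image. Parkinson and Van Maldeghem characterised the long root elations of split exceptional buildings by their opposition diagram, and classified the domestic automorphisms in types $\sE_6$, $\sF_4$ and $\sG_2$. We give short proofs of these theorems, all based on one rigidity property. An automorphism whose opposition diagram has no two adjacent encircled nodes is determined, up to conjugacy, by the monomial part of its Bruhat decomposition at a chamber of maximal displacement. The argument works over every field, and it extends the classification for the polar-copolar diagram to $\sE_7(2)$ and $\sE_8(2)$.
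\end{abstract}

\section*{Introduction}

Let $\Delta$ be the split spherical building of exceptional type $\Phi$ over a field $\FF$. For an automorphism $\theta$, let $\Type(\theta)$ be the union of the types of the simplices that are opposite their images. The \textit{opposition diagram} of $\theta$ records this set, as encircled nodes of the Dynkin diagram, together with the action of $\theta$ on types. Type preserving automorphisms are \textit{collineations}, the others are \textit{dualities}, and $\theta$ is \textit{domestic} if no chamber is opposite its image.

A collineation has the \textit{polar} diagram if $\Type(\theta)=\wp$, and the \textit{polar-copolar} diagram if $\Type(\theta)=\wp\cup\wp^*$, where in Bourbaki labelling
$$
\begin{array}{c|ccccc}
\Phi&\sE_6&\sE_7&\sE_8&\sF_4&\sG_2\\ \hline
\wp&\{2\}&\{1\}&\{8\}&\{1\}&\{2\}\\
\wp^*&\{1,6\}&\{6\}&\{1\}&\{4\}&-
\end{array}
$$
We give new proofs of Theorems 1, 4, 7, 8 and 9 of Parkinson and Van Maldeghem~\cite{I}, in the following form. Conjugacy always means conjugacy under the adjoint group $G$, diagonal automorphisms included.

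\begin{thm1}\label{thm:polar}
An automorphism of $\Delta$ has the polar diagram if and only if it is a long root elation.
\end{thm1}

\begin{thm1}\label{thm:poco}
Let $\Phi\neq\sG_2$. The collineations with the polar-copolar diagram are the products of two perpendicular long root elations and, if $\Phi=\sE_6$, the homologies with thick frame $\sD_5$. If $\Phi=\sE_n$ then these products form one conjugacy class.
\end{thm1}

For $\sE_7(2)$ and $\sE_8(2)$ this statement is expected, but not proved, in~\cite[\S5]{I}. The next three theorems form the classification in types $\sF_4$, $\sE_6$ and $\sG_2$.

\begin{thm1}\label{thm:F4}
Let $\Phi=\sF_4$ and $|\FF|>2$. The nontrivial domestic automorphisms are:
\begin{enumerate}
\item[$(1)$] the long root elations, with $\Type(\theta)=\{1\}$;
\item[$(2)$] the homologies with thick frame $\sB_4$ if $\kar\FF\neq2$, and the short root elations if $\kar\FF=2$, with $\Type(\theta)=\{4\}$;
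\item[$(3)$] the products of two perpendicular long root elations, with $\Type(\theta)=\{1,4\}$.
\end{enumerate}
Each of $(1)$ and $(2)$ is one conjugacy class. There are at most $|\FF^\times/(\FF^\times)^2|$ classes in $(3)$, with equality if $\kar\FF\neq2$. Thus there are $3$ classes in all if $\FF$ is quadratically closed, and $4$ if $\FF$ is finite of odd order.
\end{thm1}

\begin{thm1}\label{thm:E6}
Let $\Phi=\sE_6$ and $|\FF|>2$. The domestic dualities are the symplectic polarities, with $\Type(\theta)=\{1,6\}$. The nontrivial domestic collineations are those of Theorems~\ref{thm:polar} and~\ref{thm:poco}: root elations, products of two perpendicular root elations, and homologies with thick frame $\sD_5$.
\end{thm1}

\begin{thm1}\label{thm:G2}
Let $\Phi=\sG_2$, and view $\Delta$ as a generalised hexagon whose points are the vertices of type $2$. The collineations with $\Type(\theta)=\{2\}$ form one conjugacy class, the long root elations. Those with $\Type(\theta)=\{1\}$ also form one class. They
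\begin{enumerate}
\item[$(1)$] are short root elations if $\kar\FF=3$;
\item[$(2)$] are homologies fixing a large full subhexagon if $\kar\FF\neq3$ and $z^2+z+1$ has a root in $\FF$;
\item[$(3)$] fix a distance $3$-ovoid if $z^2+z+1$ has no root in $\FF$.
\end{enumerate}
\end{thm1}

In~\cite{I} the diagrams are treated separately. The polar diagram and the types $\sE_6$ and $\sG_2$ require long commutator calculations, while the other diagrams are handled with equator geometries in parapolar spaces. The proofs also use the classification of opposition diagrams~\cite{large,small}, an analysis of homologies by reflection subgroups, and Van Maldeghem's theorem on dualities~\cite{HVM}. The sequels~\cite{II,III,IV,V} extend the classification to non-split buildings and to the remaining diagrams of types $\sE_7$ and $\sE_8$. We know of no shorter proof of the theorems above than the original one.

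Call $\theta$ \textit{sparse} if no two nodes of $\Type(\theta)$ are adjacent. All the automorphisms listed above are sparse, and we replace the separate arguments by the following theorem. Here $B$ is the base chamber and $U^+$ is the unipotent radical of its stabiliser.

\begin{thm1}\label{thm:rigid}
Let $\theta$ and $\theta'$ be sparse automorphisms of $\Delta$, each of which moves $B$ at least as far as it moves any other chamber. If $\theta'\in\theta U^+$ then $\theta'=\theta$.
\end{thm1}

The proof uses projections onto panels and has no case distinction on $\Phi$ or $\FF$. The theorem says that the unipotent factor in the Bruhat decomposition of $\theta$ is forced by the monomial factor. So the unipotent factor, which is what the calculations of~\cite{I} determine, never has to be found. It suffices to exhibit one example for each monomial factor. Besides the standard theory of buildings and Chevalley groups we quote only one result, from~\cite{PTM}, and only to name the fixed structures in Theorem~\ref{thm:G2}. We do not treat the results of~\cite{I} on general unipotent elements and homologies (Theorems 5 and 6 there), which involve diagrams that are not sparse.

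Several ingredients are known, and are proved here for completeness. Lemmas~\ref{lem:panel} and~\ref{lem:residue} are the maximal displacement argument of Abramenko and Brown~\cite{AB09}, in the form used in~\cite{DPM}, carried out inside a residue. Lemma~\ref{lem:dim} is the dimension inequality of Cantarini, Carnovale and Costantini~\cite{CCC} and Lu~\cite{Lu}. Corollary~\ref{cor:conj}(2) and Lemma~\ref{lem:elation} correspond to the easy steps of~\cite[\S2.1]{I}, and Proposition~\ref{prop:domestic} is a special case of~\cite{large}. The new steps are Lemma~\ref{lem:key} and Theorem~\ref{thm:rigid}. The former excludes a displacement, and so is related to the spectral gaps of~\cite{gaps}. The induction in the latter is modelled on Tits' rigidity theorem~\cite[4.1.1]{Tits}. Over algebraically closed fields, a related description of spherical classes by slices in a Bruhat cell is given in~\cite{CE}.

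The paper is organised as follows. Section~\ref{sec:background} contains notation and the basic lemmas, and Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}. Theorems~\ref{thm:polar} and~\ref{thm:poco} are proved in Sections~\ref{sec:polar} and~\ref{sec:poco}, and Theorems~\ref{thm:F4}--\ref{thm:G2} in Section~\ref{sec:class}.

\section{Background and definitions}\label{sec:background}

Our general references are~\cite{AB08,Tits} for buildings and~\cite{St} for Chevalley groups.

\subsection{Chevalley groups and split buildings}

Let $(W,S)$ be the Coxeter system of $\Phi$, with $S$ identified with the set of nodes. Write $w_K$ for the longest element of the parabolic subgroup $W_K$, and $w_0=w_S$. The simple roots are $\alpha_s$, and the fundamental coweights $\omega_s$ span the lattice $P$. The highest root is $\varphi$, and in types $\sF_4$ and $\sG_2$ the highest short root is $\varphi'$.

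The group $G$ is generated by the root groups $U_\alpha=\{x_\alpha(a)\mid a\in\FF\}$ and the torus $H=\langle h_\lambda(c)\mid\lambda\in P,\,c\in\FF^\times\rangle$. Put $U^+=\langle U_\alpha\mid\alpha>0\rangle$ and $B=HU^+$. The chambers of $\Delta$ are the cosets $gB$, with Weyl distance $\delta(gB,g'B)=w$ when $g^{-1}g'\in BwB$. Panels and residues are regarded as sets of chambers, and automorphisms act on the left. We use three standard facts.
\begin{enumerate}
\item[(B1)] Every automorphism $\theta$ is the product of an element of $G$, a graph automorphism and a field automorphism~\cite[5.9, 5.10]{Tits}. By the Bruhat decomposition, $\theta\in U^+nU^+$ for a unique automorphism $n$ stabilising the base apartment. We call $n$ the \textit{monomial part} of $\theta$. An automorphism fixing each chamber of the base apartment has the form $h\sigma$, with $h\in H$ and $\sigma$ a field automorphism.
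\item[(B2)] The group $U^+$ acts freely on the chambers opposite $B$. It acts on the panel $\{B\}\cup\{x_{\alpha_s}(a)sB\mid a\in\FF\}$ by translations of $a$. If $t\in U^+$ fixes $gB$, then $g^{-1}tg$ is a unipotent element of $B$, and so lies in $U^+$. Hence if $t\in U^+$ fixes two chambers of any panel, it fixes all of them.
\item[(B3)] With $n_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$, we have $x_{-\alpha}(a)\in U_\alpha\, n_\alpha h_{\alpha^\vee}(-a)\,U_\alpha$ for $a\neq0$.
\end{enumerate}

A \textit{root elation} is a conjugate of some $x_\alpha(a)\neq1$. It is long or short according to $\alpha$, all roots of $\sE_n$ being long. A \textit{product of two perpendicular long root elations} is a conjugate of $x_\alpha(a)x_\beta(b)$ with $\alpha\perp\beta$ long and $ab\neq0$. A \textit{homology} is a conjugate of some $h\in H\setminus\{1\}$, and its \textit{thick frame} (that of its fixed subbuilding) has root system $\{\alpha\mid\alpha(h)=1\}$. The subsystems $\sD_5\subset\sE_6$ and $\sB_4\subset\sF_4$ are unique up to $W$. So the homologies with these thick frames are, respectively, the conjugates of $h_{\omega_1}(c)$ with $c\neq1$, and of $h_{\omega_4}(-1)$ with $\kar\FF\ne2$. A \textit{symplectic polarity} is a conjugate of the graph automorphism of $\sE_6$, the standard polarity fixing the split building of type $\sF_4$. The characteristic is \textit{special} if it is $2$ for $\sF_4$, or $3$ for $\sG_2$.

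\subsection{Opposition and compatible sets}

Let $\theta$ induce the permutation $\pi$ of $S$. For $s\in S$ and chambers $c,d$, put
$$
s^*=w_0\pi(s)w_0,\qquad \ep(c,d)=\delta(c,\theta d)w_0,\qquad \ep(c)=\ep(c,c).
$$
The further $c$ is moved, the shorter $\ep(c)$ is. The gate property and the definition of opposition take the following form.
\begin{enumerate}
\item[(O1)] Let $\cP$ be an $s$-panel. As $c$ runs over $\cP$, the element $\ep(c,d)$ takes two values $v$ and $sv$, the longer one only when $c=\proj_{\cP}(\theta d)$. As $d$ runs over $\cP$, it takes two values $v$ and $vs^*$, the longer one only when $\theta d=\proj_{\theta\cP}(c)$.
\item[(O2)] The face of $c$ of type $S\setminus K$ is opposite its image if and only if $K^*=K$ and $\ep(c)\in W_K$.
\end{enumerate}

Call $K\subseteq S$ \textit{compatible} if $sw_K=w_Ks^*$ for all $s\in K$, that is, if $*$ restricts to opposition on each component of $K$. In that case put $J=S\setminus K$ and
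$$
m(J)=\ell(w_0)-\ell(w_K)+(\text{the number of orbits of $*$ on $J$}).
$$
Opposition is nontrivial exactly on the connected diagrams $\sA_n$ ($n\geq2$), $\sD_{2n+1}$ and $\sE_6$. So the compatible sets can be read off the Dynkin diagram. Table~\ref{table} lists the proper ones that contain two adjacent nodes.

\begin{table}[ht]
$$
\begin{array}{l|l|l|l}
&K&J=S\setminus K&m(J)\\ \hline
\sE_6\text{ collineation}&\sA_5,\ \sA_3&\{2\},\ \{1,2,6\}&22,\ 32\\
\sE_6\text{ duality}&\sD_4&\{1,6\}&26\\
\sE_7&\sD_6,\ \sD_4\sA_1,\ \sD_4&\{1\},\ \{1,6\},\ \{1,6,7\}&34,\ 52,\ 54\\
\sE_8&\sE_7,\ \sD_6&\{8\},\ \{1,8\}&58,\ 92\\
&\sD_4\sA_1,\ \sD_4\sA_1,\ \sD_4&\{1,6,7\},\ \{1,6,8\},\ \{1,6,7,8\}&110,\ 110,\ 112\\
\sF_4\text{ collineation}&\sC_3,\ \sB_3,\ \sB_2&\{1\},\ \{4\},\ \{1,4\}&16,\ 16,\ 22
\end{array}
$$
\caption{The compatible sets $K\neq S$ containing two adjacent nodes}\label{table}
\end{table}

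A compatible set without adjacent nodes consists of nodes fixed by $*$. For collineations of $\sE_6$ it is $\emptyset$, $\{2\}$ or $\{4\}$, and in all cases $|K|\leq|J|+1$. Hence $m(J)\geq\ell(w_0)-1$ for such a set, which exceeds every entry of the table for the same $\Phi$.

\subsection{Basic techniques}

\begin{lemma}\label{lem:panel}
Let $\cP$ be an $s$-panel, and choose $c\in\cP$ with $v=\ep(c)$ as short as possible.
\begin{enumerate}
\item[$(1)$] If $sv\neq vs^*$, then $v$ is the shortest element of $\langle s\rangle v\langle s^*\rangle$, and there are $q,q'\in\cP\setminus\{c\}$ with the following property. For $d,d'\in\cP$ we have $\ep(d,d')=s^av(s^*)^b$ with $a,b\in\{0,1\}$, where $a=1$ exactly when $d=q$, and $b=1$ exactly when $d'=q'$.
\item[$(2)$] If $sv$ or $vs^*$ is shorter than $v$, then $sv=vs^*$, and every $d\in\cP$ satisfies $\ep(d)=v$ and $\theta d=\proj_{\theta\cP}(d)$.
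\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be the shortest element of the double coset. The four elements $s^ay(s^*)^b$ are distinct and have lengths $\ell(y)+a+b$. Write $\ep(d,d')$ in this form. By (O1), $a$ depends only on $d$ and equals $1$ for exactly one chamber $q$. Likewise $b$ depends only on $d'$ and equals $1$ for exactly one chamber $q'$. By thickness there is a chamber $d\neq q,q'$, and $\ep(d)=y$. So $v=y$ and $c\neq q,q'$.

(2) By (1) we have $sv=vs^*$, so the only values of $\ep$ on $\cP\times\cP$ are $v$ and the shorter element $sv$. The choice of $c$ gives $\ep(d)=v$ for all $d\in\cP$. Now apply (O1).
\end{proof}

\begin{lemma}\label{lem:residue}
Let $R$ be a residue of type $T=T^*$, and choose $c\in R$ with $v=\ep(c)$ as short as possible. Let $v_0$ be the shortest element of $W_TvW_T$. Then there is $I\subseteq T$ such that $v=w_Iv_0=v_0w_{I^*}$ and $sv=vs^*$ for all $s\in I$. In particular, if $v_0=1$ then $v=w_I$ and $I$ is compatible.
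\end{lemma}

\begin{proof}
Let $I$ be the set of left descents of $v$ in $T$. By Lemma~\ref{lem:panel}(2), $I^*$ is the set of right descents of $v$ in $T$, and $sv=vs^*$ for $s\in I$. So $v$ is the longest element of the coset $W_Iv=vW_{I^*}$. If $v_1$ is the shortest, then $v=w_Iv_1=v_1w_{I^*}$ with lengths adding. A left descent of $v_1$ is therefore a left descent of $v$. It is not in $I$, so it is not in $T$. Likewise $v_1$ has no right descent in $T$, and hence $v_1=v_0$.
\end{proof}

Call a chamber $c$ \textit{extremal} for $\theta$ if no chamber is moved further. Taking $R=\Delta$ shows that then $\ep(c)=w_K$ with $K$ compatible. We say that $c$ is \textit{$J$-extremal}, where $J=S\setminus K$. By (O2),
\begin{equation}\label{eq:J}
J\subseteq\Type(\theta).
\end{equation}
If $J=\emptyset$ then every chamber is fixed, and $\theta=1$.

For a duality of $\sF_4$ or $\sG_2$ the map $*$ interchanges long and short nodes, so only $K=\emptyset$ is compatible. These dualities are therefore not domestic, and we exclude them from now on. Then $\pi$ acts on $\Phi$. If $B$ is $J$-extremal, the monomial part of $\theta$ acts on roots and coweights as $\nu=w_Kw_0\pi$, and compatibility gives
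\begin{equation}\label{eq:nu}
\nu\alpha_k=\alpha_k\quad(k\in K),\qquad \nu\omega_j=-\omega_{j^*}\quad(j\in J).
\end{equation}

The next lemma serves only to find the diagrams of examples. It is not needed for Theorem~\ref{thm:polar}.

\begin{lemma}\label{lem:dim}
Let $\theta$ be an element of $G$ or the graph automorphism of $\sE_6$. Let $J$ be the set $\Type(\theta)$ computed over the algebraic closure $\overline\FF$, and let $D$ be the dimension of the class of $\theta$ over $\overline\FF$. Then $\Type(\theta)\subseteq J$, the set $K=S\setminus J$ is compatible, and $m(J)\leq D$.
\end{lemma}

\begin{proof}
The inclusion is clear, so assume $\FF=\overline\FF$. The chambers whose face of a given type is opposite its image form an open subset of the irreducible variety $G/B$. The nonempty sets of this kind therefore have a common chamber $c$, and $\ep(c)\in W_K$. By~\eqref{eq:J}, an extremal chamber has $\ep=w_{K'}$ with $K'\supseteq K$, and comparison with $c$ gives $K'=K$. So $K$ is compatible.

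After conjugation, $B$ is extremal and $\theta=nu$, where $n$ is the monomial part and $u\in U^+$. Put $w=w_Kw_0$. Suppose that $hu'$ commutes with $\theta$, where $h\in H$ and $u'\in U^+$. Then $hu'$ fixes $\theta B=wB$, so $u'$ lies in the group $U^+\cap wU^+w^{-1}$, of dimension $\ell(w_K)$. Also $hnh^{-1}=n$, by uniqueness of the monomial part. So the $B$-orbit of $\theta$ has dimension at least $\ell(w_0)-\ell(w_K)+\operatorname{rank}(1-\nu)$. By~\eqref{eq:nu} this number is $m(J)$.
\end{proof}

\section{Rigidity of sparse automorphisms}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid} and deduce a criterion for conjugacy. The main point is that, for a sparse automorphism and an extremal chamber, the chambers $q$ and $q'$ of Lemma~\ref{lem:panel} coincide.

\begin{lemma}\label{lem:key}
Let $\theta$ be sparse, let $c$ be $J$-extremal, and let $\cP$ be the $s$-panel of $c$, where $s\in J$. Put $q=\proj_{\cP}(\theta c)$. Then $q\neq c$ and $\theta q=\proj_{\theta\cP}(c)$, and every chamber of $\cP\setminus\{q\}$ is extremal.
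\end{lemma}

\begin{proof}
Let $K=S\setminus J$, and let $r$ be a node adjacent to $s$. As $\theta$ is sparse, \eqref{eq:J} gives $r\notin\Type(\theta)$ and $r\in K$. We first observe that for $I,I'\subseteq K$ and $s'\in J$,
\begin{equation}\label{eq:support}
w_Is'=sw_{I'}\quad\Longrightarrow\quad w_Is'=w_{I\cup\{s\}}\ \text{ and }\ r\notin I.
\end{equation}
Indeed, both products are reduced, so they involve the same generators. Thus $s'=s$ and $I'=I$. Each element of $I\cup\{s\}$ is then a left descent of $w_Is$, so $w_Is=w_{I\cup\{s\}}$. Hence adding $s$ to $I$ creates only one new positive root, and $s$ has no neighbour in $I$.

In particular $sw_K\neq w_Ks^*$, so Lemma~\ref{lem:panel}(1) applies. By (O1) its chambers satisfy $q=\proj_{\cP}(\theta c)$ and $\theta q'=\proj_{\theta\cP}(c)$. It remains to prove that $q=q'$.

If $q\neq q'$ then $\ep(q)=sw_K$. Apply Lemma~\ref{lem:residue} to the $K$-residue of $q$, for which $v_0=s$. We obtain a chamber $d$ with $\ep(d)=w_Is=sw_{I^*}$ for some $I\subseteq K$. By~\eqref{eq:support}, $\ep(d)=w_{I\cup\{s\}}$ and $r\notin I$. Thus $\ell(\ep(d))=\ell(w_I)+1\leq\ell(w_K)$, so $d$ is extremal. Now~\eqref{eq:J}, applied to $d$, gives $r\in\Type(\theta)$, a contradiction.
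\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $\theta'=\theta t$ with $t\in U^+$. The two automorphisms act in the same way on types, and they have the same maximal displacement because $\theta B=\theta'B$. Among the chambers that are fixed by $t$ and extremal for $\theta$, choose $c$ as far from $B$ as possible. Since $\theta c=\theta'c$, the chamber $c$ is $J$-extremal for both automorphisms, with the same $J$.

Suppose that $c$ is not opposite $B$. Then $c$ lies in an $s$-panel $\cP$ whose other chambers are all further from $B$. Note that $\theta\cP=\theta'\cP$. If $s\notin J$, then by Lemma~\ref{lem:panel}(2) the maps $\theta$ and $\theta'$ agree on $\cP$, and every chamber of $\cP$ is extremal. If $s\in J$, then by Lemma~\ref{lem:key} they agree on the chamber $q\neq c$, and every other chamber of $\cP$ is extremal. In both cases $t$ fixes all of $\cP$, by (B2). As $|\cP|\geq3$, the panel contains an extremal chamber other than $c$, contrary to the choice of $c$.

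So $t$ fixes a chamber opposite $B$, and $t=1$ by (B2).
\end{proof}

For $J\subseteq S$ let $H_J=\langle h_{\omega_j}(c)\mid j\in J,\,c\in\FF^\times\rangle$. This is the group of all $h\in H$ with $\alpha_k(h)=1$ for every $k\notin J$.

\begin{cor}\label{cor:conj}
Let $\theta$ and $\theta'$ be sparse automorphisms acting in the same way on types, with monomial parts $n$ and $n'$. Suppose that $B$ is $J$-extremal for both.
\begin{enumerate}
\item[$(1)$] If $n'=n$ then $\theta$ and $\theta'$ are conjugate.
\item[$(2)$] In all cases $n'\in nH_J$.
\item[$(3)$] If $\omega_j\in(1-\nu)P$ for all $j\in J$, then $\theta$ and $\theta'$ are conjugate.
\end{enumerate}
\end{cor}

\begin{proof}
Conjugation by $U^+$ preserves the hypotheses and the monomial parts. So we may assume that $\theta=nu$ and $\theta'=n'u'$ with $u,u'\in U^+$, and (1) follows from Theorem~\ref{thm:rigid}.

(2) Let $k\notin J$; such a node exists because $\theta$ is sparse. Let $\cP$ be the $k$-panel of $B$, and let $x\in U_{\alpha_k}$. By~\eqref{eq:nu}, $n$ normalises $U_{\alpha_k}$. So $x$ stabilises both $\cP$ and $\theta\cP=n\cP$, and it commutes with the projection $\cP\to\theta\cP$. This projection is $\theta|_{\cP}$, by Lemma~\ref{lem:panel}(2). Hence $u^{-1}(n^{-1}xn)u$ acts on $\cP$ as $x$ does. Since $U^+$ acts on $\cP$ by translations and $U_{\alpha_k}$ acts faithfully, $n^{-1}xn=x$.

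The same holds for $n'$. Now $n$ and $n'$ agree on the base apartment, so $n^{-1}n'=h\sigma$ as in (B1). This element centralises $U_{\alpha_k}$, so $\alpha_k(h)a^\sigma=a$ for all $a\in\FF$ and $k\notin J$. Therefore $\sigma=1$ and $h\in H_J$.

(3) Conjugation by $h_\lambda(c)^{-1}$ fixes $B$ and replaces $n$ by $nh_{\lambda-\nu^{-1}\lambda}(c)$. As $(1-\nu^{-1})P=(1-\nu)P$, every element of $nH_J$ is conjugate to $n$ under $H$. Now use (2) and (1).
\end{proof}

Since $G$ is transitive on chambers, any extremal chamber can be moved to $B$ by conjugation.

\section{Root elations and the polar type}\label{sec:polar}

In this section $\rho$ is $\varphi$ or $\varphi'$. Then $\rho^\vee=\omega_i$ for a node $i$ such that $\alpha_i$ has the same length as $\rho$. For $\rho=\varphi$ we have $\{i\}=\wp$. For $\rho=\varphi'$ we have $i=4$ in type $\sF_4$ and $i=1$ in type $\sG_2$.

\subsection{Long root elations}

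\begin{lemma}\label{lem:unique}
Any two sparse collineations having an $\{i\}$-extremal chamber are conjugate. In particular, any two collineations with $\Type(\theta)=\{i\}$ are conjugate.
\end{lemma}

\begin{proof}
By~\eqref{eq:nu}, $\nu$ is the reflection $s_\rho$. So $(1-\nu)\alpha_i^\vee=\langle\alpha_i^\vee,\rho\rangle\rho^\vee=\omega_i$, and Corollary~\ref{cor:conj}(3) applies. The second statement follows from~\eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:elation}
If $U_\rho$ is central in $U^+$, then $\theta=x_\rho(a)$ has $\Type(\theta)=\{i\}$ for all $a\neq0$.
\end{lemma}

\begin{proof}
Write a chamber as $c=uvB$ with $u\in U^+$ and $v\in W$. Then $v^{-1}u^{-1}\theta uv\in U_{v^{-1}\rho}$. By (B3), $\delta(c,\theta c)$ is $1$ or a reflection $s_\alpha$ with $\alpha\in W\rho$.

As $\theta\neq1$, the set $\Type(\theta)$ is nonempty. Suppose that the face of $c$ of type $J\neq\emptyset$ is opposite its image. By (O2), $\delta(c,\theta c)$ negates the dominant vector $\sum_{j\in J}\omega_j$. So this vector is a positive multiple of a root in $W\rho$. The only dominant root in $W\rho$ is $\rho$, and hence $J=\{i\}$.
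\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Every long root elation is conjugate to an element of $U_\varphi$, which is central in $U^+$. By Lemma~\ref{lem:elation} it has the polar diagram. By Lemma~\ref{lem:unique}, every automorphism with this diagram is conjugate to $x_\varphi(1)$.
\end{proof}

\subsection{The highest short root}

\begin{prop}\label{prop:short}
Let $\Phi=\sF_4$ or $\sG_2$, and let $\rho=\varphi'$. The collineations with $\Type(\theta)=\{i\}$ are the conjugates of the following element $\theta_0$:
\begin{enumerate}
\item[$(1)$] $x_{\varphi'}(1)$, if the characteristic is special;
\item[$(2)$] $h_{\omega_4}(-1)$, if $\Phi=\sF_4$ and $\kar\FF\neq2$;
\item[$(3)$] the image of $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ under $\mathsf{SL}_2(\FF)\to\langle U_{\varphi'},U_{-\varphi'}\rangle$, if $\Phi=\sG_2$ and $\kar\FF\neq3$.
\end{enumerate}
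In case $(1)$ the class contains all short root elations. In case $(3)$, $\theta_0$ is conjugate to $h_{\omega_1}(z)$ over any extension of $\FF$ containing a root $z$ of $z^2+z+1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unique} we need only show that $\Type(\theta_0)=\{i\}$.

If $\beta>0$ and $\varphi'+\beta$ is a root then, since $\varphi'$ is dominant, $\beta$ is short and $\varphi'+\beta$ is long. The structure constant is then $\pm2$ in $\sF_4$ and $\pm3$ in $\sG_2$. So in special characteristic $U_{\varphi'}$ is central in $U^+$, and Lemma~\ref{lem:elation} applies to all short root elations.

In case (2), $\theta_0$ centralises a subgroup of type $\sB_4$, so its class has dimension at most $52-36=16$. In case (3) the matrix has the distinct eigenvalues $z$ and $z^{-1}$. Since $\varphi'^\vee=\omega_1$, this gives the last statement. The long roots have $\alpha_1$-coefficient divisible by $3$, so $h_{\omega_1}(z)$ centralises a subgroup of type $\sA_2$. Its class therefore has dimension at most $14-8=6$, whereas $m(S)=8$. In both cases Lemma~\ref{lem:dim} shows that the type of $\theta_0$ over $\overline\FF$ is a single node. As $\theta_0$ is semisimple, Theorem~\ref{thm:polar} shows that this node is $i$. Over $\FF$ we then have $\emptyset\neq\Type(\theta_0)\subseteq\{i\}$.
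\end{proof}

\section{The polar-copolar type}\label{sec:poco}

In this section we prove Theorem~\ref{thm:poco}. Let $\Phi\neq\sG_2$, and put $\wp=\{p\}$, $J=\wp\cup\wp^*$ and $K=S\setminus J$. The roots perpendicular to $\varphi_1=\varphi$ form the irreducible subsystem on $S\setminus\wp$. Let $\varphi_2$ be its highest root. Then every pair of perpendicular long roots is $W$-conjugate to $(\varphi_1,\varphi_2)$, and
\begin{equation}\label{eq:coroots}
\varphi_1^\vee=\omega_p,\qquad \varphi_1^\vee+\varphi_2^\vee=\sum_{j\in\wp^*}\omega_j.
\end{equation}
By~\eqref{eq:nu}, $w_Kw_0$ is an involution whose $(-1)$-eigenspace is spanned by these two vectors. So $w_Kw_0=s_{\varphi_1}s_{\varphi_2}$. For $a,b,c\in\FF^\times$, with $c=1$ unless $\Phi=\sE_6$, define
$$
\theta_{a,b,c}=x_{-\varphi_1}(a)\,x_{-\varphi_2}(b)\,h_{\omega_1}(c).
$$
The conjugates of the elements $\theta_{a,b,1}$ are the products of two perpendicular long root elations. In $\sE_6$ we have $\langle\omega_1,\varphi_1\rangle=\langle\omega_1,\varphi_2\rangle=1$. So if $c\neq1$, then $\theta_{a,b,c}$ is conjugate to $h_{\omega_1}(c)$ under the abelian group $U_{-\varphi_1}U_{-\varphi_2}$. Thus the automorphisms named in Theorem~\ref{thm:poco} are exactly the conjugates of the elements $\theta_{a,b,c}$.

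\begin{lemma}\label{lem:family}
We have $\Type(\theta_{a,b,c})=J$, and $B$ is $J$-extremal for $\theta_{a,b,c}$. The monomial parts of these elements fill a coset of $H_J$.
\end{lemma}

\begin{proof}
Since $\varphi_1\pm\varphi_2$ are not roots, (B3) shows that the monomial part is
$$
n_{\varphi_1}n_{\varphi_2}\,h_{\varphi_1^\vee}(-a)\,h_{\varphi_2^\vee}(-b)\,h_{\omega_1}(c).
$$
By~\eqref{eq:coroots} the coweights $\varphi_1^\vee$ and $\varphi_2^\vee$, together with $\omega_1$ in type $\sE_6$, form a basis of $\sum_{j\in J}\ZZ\omega_j$. This proves the last statement. It also shows that $\ep(B)=w_K$, so $J\subseteq\Type(\theta_{a,b,c})$.

For the reverse inclusion we bound the dimension of the class. If $c\neq1$, the centraliser contains a Levi subgroup of type $\sD_5$, so the dimension is at most $78-46=32$. If $c=1$, put $\lambda=\varphi_1^\vee+\varphi_2^\vee$. Then $\theta_{a,b,1}$ is conjugate into $Z=\prod_{\langle\lambda,\alpha\rangle=2}U_\alpha$. As $2$ is the largest value of $\lambda$ on $\Phi$, the group $Z$ is normal in the parabolic subgroup $Q$ defined by $\lambda$. So the class has dimension at most $\dim G/Q+\dim Z$. For $\sE_6$, $\sE_7$, $\sE_8$, $\sF_4$ this is
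$$
24+8,\qquad 42+10,\qquad 78+14,\qquad 15+7.
$$
Each bound equals $m(J)$. By Lemma~\ref{lem:dim} and Table~\ref{table}, $\Type(\theta_{a,b,c})\subseteq J$. Finally, by~\eqref{eq:J} an extremal chamber has $\ep=w_{K'}$ with $K'\supseteq K$, so $B$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poco}]
One direction is Lemma~\ref{lem:family}. Conversely, let $\theta$ be a collineation with $\Type(\theta)=J$. It is sparse, and it has a $J'$-extremal chamber with $\emptyset\ne J'\subseteq J$. By Table~\ref{table}, either $J'=J$, or $J'=\{i\}$ with $i$ as in Section~\ref{sec:polar}. In the second case Lemma~\ref{lem:unique} makes $\theta$ conjugate to $x_\varphi(1)$ or to the element $\theta_0$ of Proposition~\ref{prop:short}. Then $\Type(\theta)=\{i\}$, which is false.

So we may assume that $B$ is $J$-extremal for $\theta$. By Corollary~\ref{cor:conj}(2) and Lemma~\ref{lem:family}, $\theta$ has the same monomial part as some $\theta_{a,b,c}$. By Corollary~\ref{cor:conj}(1) the two are conjugate.

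It remains to compare the elements $\theta_{a,b,1}$. The values of $\alpha_p^\vee$ on $(\varphi_1,\varphi_2)$ are $(1,-1)$. For $j\in\wp^*$, the values of $\alpha_j^\vee$ are $(0,1)$ in type $\sE_n$ and $(0,2)$ in type $\sF_4$. So in type $\sE_n$ all the $\theta_{a,b,1}$ are conjugate under $H$. In type $\sF_4$ the class of $\theta_{a,b,1}$ depends only on $ab$ modulo squares.
\end{proof}

\section{Domestic automorphisms in split types $\sE_6$, $\sF_4$ and $\sG_2$}\label{sec:class}

We first show that for $\sE_6$ and $\sF_4$ with $|\FF|>2$ every domestic automorphism is sparse, and then complete the classification.

\subsection{Reduction to sparse automorphisms}

The following fact about projective planes is well known.

\begin{lemma}\label{lem:plane}
A duality $\psi$ of a projective plane with at least $4$ points on each line maps some chamber to an opposite.
\end{lemma}

\begin{proof}
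Call a point or line \textit{absolute} if it is incident with its image. This property is preserved by $\psi$. We need an incident point and line that are both non-absolute. If $x$ is an absolute point on an absolute line $L$, then the line $\psi x$ contains the points $x$ and $\psi L$ of $L$, so $x=\psi L$ or $\psi x=L$. Thus an absolute line has at most two absolute points. In particular there is a non-absolute point $y$.

Suppose that no pair of the required kind exists. Then all lines through $y$ are absolute, so each has a second non-absolute point. Hence there are three non-collinear non-absolute points. Their images form a triangle of non-absolute lines, all of whose points are absolute. A line through $y$ missing the three vertices is absolute and has three absolute points, a contradiction.
\end{proof}

\begin{prop}\label{prop:domestic}
Let $\Phi=\sE_6$ or $\sF_4$, and let $|\FF|>2$. If $\theta\neq1$ is domestic, then $\Type(\theta)$ is one of the sets $J$ in the corresponding row of Table~\ref{table}.
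\end{prop}

\begin{proof}
Let $x$ be a nonempty simplex opposite its image. Lemma~\ref{lem:residue}, applied to its residue, gives a chamber $c$ with $\ep(c)=w_K$, where $K$ is compatible and $S\setminus K$ contains the type of $x$. Also $S\setminus K\subseteq\Type(\theta)$, by (O2). The sets $J$ in each relevant row of the table are closed under unions. So it suffices to show that $K$ contains two adjacent nodes.

Suppose that it does not. We show by induction on $|K|$ that $\theta$ is not domestic, the case $K=\emptyset$ being clear. If $K\neq\emptyset$, there is a node $j\notin K$ with exactly one neighbour $k$ in $K$, such that $j$ and $k$ are fixed by $*$ and joined by a simple bond. Indeed, take for $j$ an end node adjacent to $K$ if there is one. Otherwise $K$ consists of end nodes, and the neighbour of any $k\in K$ will do.

Let $R$ be the $\{j,k\}$-residue of $c$, a projective plane over $\FF$. The element $w'=w_{K\setminus\{k\}}$ commutes with $W_{\{j,k\}}$, so on $R\times R$ the function $\ep$ takes its values in $W_{\{j,k\}}w'$. Hence $R$ and $\theta R$ are parallel, and $\psi=\proj_R\circ\,\theta$ is an automorphism of $R$. The gate property gives
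$$
\ep(d,d')=\delta(d,\psi d')\,w_{\{j,k\}}\,w'\qquad(d,d'\in R).
$$
Since $*$ fixes $j$ and $k$ while $w_{\{j,k\}}$ interchanges them, $\psi$ is a duality. By Lemma~\ref{lem:plane} some $d\in R$ has $\ep(d)=w'$, which completes the induction.
\end{proof}

\subsection{Classification in type $\sF_4$}

\begin{proof}[Proof of Theorem~\ref{thm:F4}]
No duality is domestic. By Proposition~\ref{prop:domestic}, a nontrivial domestic collineation has $\Type(\theta)=\{1\}$, $\{4\}$ or $\{1,4\}$. Theorem~\ref{thm:polar}, Proposition~\ref{prop:short} and Theorem~\ref{thm:poco} give the list, and their proofs give the upper bounds on the numbers of classes. It remains to show that if $\kar\FF\neq2$, then the class of $\theta=\theta_{a,b,1}$ determines $ab$ modulo squares.

Let $V$ be the $26$-dimensional Weyl module, whose nonzero weights are the short roots. It has an invariant bilinear form $f$ pairing the weight lines $V_{\varphi'}$ and $V_{-\varphi'}$ nontrivially. Every weight takes a value in $\{0,\pm1\}$ on $\varphi_1^\vee$ and $\varphi_2^\vee$. So $\theta$ acts as $(1+ae_1)(1+be_2)$, where $e_1,e_2$ are commuting operators of square zero and of weights $-\varphi_1,-\varphi_2$. Hence $(\theta-1)^2=2ab\,e_1e_2$. Since $\varphi_1+\varphi_2=2\varphi'$, the operator $e_1e_2$ maps $V_{\varphi'}$ onto $V_{-\varphi'}$ and kills the other weight spaces. The nonzero values of $x\mapsto f(x,(\theta-1)^2x)$ therefore form the coset $\kappa ab(\FF^\times)^2$, for a constant $\kappa\neq0$. This coset is an invariant of the class.
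\end{proof}

The counts $3$ and $4$ also hold for conjugacy in the full collineation group, since field automorphisms preserve squares.

\subsection{Classification in type $\sE_6$}

\begin{proof}[Proof of Theorem~\ref{thm:E6}]
For collineations, combine Proposition~\ref{prop:domestic} with Theorems~\ref{thm:polar} and~\ref{thm:poco}.

By Proposition~\ref{prop:domestic}, a domestic duality has $\Type(\theta)=\{1,6\}$. It is sparse, and by Table~\ref{table} its extremal chambers are $\{1,6\}$-extremal. By~\eqref{eq:nu}, $1-\nu$ kills $\alpha_2^\vee,\ldots,\alpha_5^\vee$ and doubles $\omega_1$ and $\omega_6$. From
$$
2(\omega_3-\omega_1)=\omega_6+\alpha_2^\vee+2\alpha_3^\vee+2\alpha_4^\vee+\alpha_5^\vee
$$
we get $(1-\nu)(\omega_3-\omega_1)=\omega_6$. By symmetry $(1-\nu)(\omega_5-\omega_6)=\omega_1$. So by Corollary~\ref{cor:conj}(3) all domestic dualities are conjugate. The graph automorphism centralises a subgroup of type $\sF_4$, so its class has dimension at most $78-52=26$. By Lemma~\ref{lem:dim} it is domestic.
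\end{proof}

\subsection{Classification in type $\sG_2$}

We use the following result~\cite[Theorem~2.7]{PTM}. If a nontrivial collineation of a thick generalised hexagon maps no point to an opposite, then its fixed structure is a ball of radius $3$ about a line, a large full subhexagon, or a distance $3$-ovoid. Distances here are taken in the incidence graph. A subhexagon is \textit{full} if it contains every point on each of its lines, and \textit{large} if every element is within distance $3$ of it. A \textit{distance $3$-ovoid} is a set of pairwise opposite points that has every element within distance $3$.

\begin{proof}[Proof of Theorem~\ref{thm:G2}]
Everything except the description of the fixed structures is contained in Theorem~\ref{thm:polar}, Lemma~\ref{lem:unique} and Proposition~\ref{prop:short}. The element $\theta_0$ of that proposition maps no point to an opposite. In case (2) it is a homology. It therefore fixes an apartment, and its fixed structure must be a large full subhexagon. In case (3) it has order $3$, while neither $\FF^\times$ nor the additive group of $\FF$ has an element of order $3$. Then $B$ has no such element, so $\theta_0$ fixes no chamber. Its fixed structure must be a distance $3$-ovoid.
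\end{proof}

\end{document}
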